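\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Krein's uniqueness theorem for time-dependent strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet-to-Neumann operator at $y = 0$ for the equation $\partial_{yy} u = \rho(t, y) m(dy) \partial_t u$ in $(0, T) \times (0, R)$ determines both the length $R$ and the coefficient $\rho(t, y) m(dy)$, and we give a reconstruction formula. Here $T > 0$ is arbitrary, $m$ is any locally finite measure, and $\rho$ is a measurable function, locally bounded away from zero and infinity. When $\rho$ does not depend on $t$, this is the uniqueness part of Krein's theorem on strings, which underlies the harmonic extension technique. As special cases, we prove uniqueness in Calder\'on's problem for the one-dimensional heat equation with a measurable time-dependent conductivity, and with a bounded time-dependent potential. The proof uses neither the Fourier transform nor complex analysis: it relies on counting sign changes and on an estimate of determinants.
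\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the inverse problem for the equation
\begin{equation}\label{eq:main}
 \partial_{yy} u(t, y) = \rho(t, y) \, m(dy) \, \partial_t u(t, y)
\end{equation}
in $(0, T) \times (0, R)$, where $m$ is a non-negative measure and $\rho$ is a positive function. The Dirichlet-to-Neumann operator of~\eqref{eq:main} is
\[
 K F(t) = \partial_y u(t, 0) ,
\]
where $u$ is the solution which vanishes at $t = 0$, is equal to $F$ at $y = 0$, and satisfies the zero boundary condition at $y = R$ in the sense of Proposition~\ref{prop:direct}. We show that $K$ determines $R$ and $\rho m$ (Theorem~\ref{thm:main}), and we explain how to find them (Theorem~\ref{thm:formula}). No regularity of the coefficient in either variable is required.

If $\rho = 1$, then~\eqref{eq:main} is the heat equation of a Krein string, and $K = -\psi(\partial_t)$ for a complete Bernstein function $\psi$. Krein's theorem asserts that strings correspond bijectively to such functions; see~\cite{dm76,kw82}. Its uniqueness part is usually derived from the ordering theorem of de~Branges~\cite{b68}. Kwa\'snicki and Mucha~\cite{km18} turned Krein's theorem into an extension technique for non-local operators. Using the work of Eckhardt and Kostenko~\cite{ek16}, Kwa\'snicki~\cite{k22} then identified all L\'evy operators with completely monotone kernels with Dirichlet-to-Neumann operators of degenerate elliptic equations in a half-plane. Equation~\eqref{eq:main} with $\rho = 1$ is the one-sided member of that family (see Section~4.3 in~\cite{k22}, where $t$ is called $x$). In all these results the coefficients are constant along the boundary, so that a Fourier or Laplace transform leads to an ordinary differential equation.

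The introduction of~\cite{k22} raises the question of coefficients which depend on both variables, and points to Calder\'on's problem as the corresponding question of uniqueness. For elliptic equations in the plane, uniqueness was proved by Nachman~\cite{n96} and, for bounded measurable conductivities, by Astala and P\"aiv\"arinta~\cite{ap06}. Certain unbounded conductivities are covered in~\cite{alp16,nrt20}. These proofs use the conformal structure defined by the equation, and~\eqref{eq:main} has none.

For parabolic equations in one space variable, time-independent coefficients are recovered by inverse spectral theory; see, for example,~\cite{p79}. Time-dependent coefficients have been recovered by means of exponentially growing solutions~\cite{ck18,f24,i91}, but these arguments require at least two space variables. With one space variable the kernel of $K$ and the unknown coefficient both depend on two variables, so the problem is formally determined, as is Calder\'on's problem in the plane. A related subject is the inverse scattering theory for the heat operator with a decaying potential in the whole plane~\cite{abf83,w87}. We are not aware of an earlier general uniqueness theorem for~\eqref{eq:main}, even when $m$ is the Lebesgue measure and $\rho$ is smooth.

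The result has a probabilistic meaning, although we do not use it. After time reversal, \eqref{eq:main} describes a time-inhomogeneous diffusion in natural scale, and $K$ generates its inverse local time at $0$. Thus, the inverse local time determines the diffusion. For time-homogeneous diffusions this is the uniqueness part of the It\^o--McKean problem; see~\cite{kn81,kw82}.

We deal with uniqueness and reconstruction only. We do not describe the class of operators $K$ that arise, and our method does not apply to the two-sided equations of~\cite{k22}.

\subsection{Assumptions and main result}

We fix $T \in (0, \infty)$.

\begin{definition}
A \emph{time-dependent string} consists of:
\begin{enumerate}
\item a length $R \in (0, \infty]$;
\item a non-negative measure $m$ on $(0, R)$ such that $m((0, \ell)) < \infty$ for every $\ell < R$;
\item a positive Borel function $\rho$ on $(0, T) \times (0, R)$ such that $\rho$ and $1 / \rho$ are bounded on $(0, T) \times (0, \ell)$ for every $\ell < R$.
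\end{enumerate}
Its \emph{mass} is the measure $\mu(dt, dy) = \rho(t, y) \, dt \, m(dy)$.
\end{definition}

\begin{definition}
Let $Q = [t', t''] \times [y', y'']$ be a rectangle in $[0, T] \times [0, R)$. A continuous function $u$ on $Q$ is a \emph{solution} in $Q$ if:
\begin{enumerate}
\item $u \in L^2((t', t''); H^1(y', y''))$;
\item $u(\cdot, y)$ is absolutely continuous for $m$-almost all $y \in (y', y'')$, and $\partial_t u$ is square integrable with respect to $\mu$;
\item for almost all $t$, equation~\eqref{eq:main} holds in the sense of distributions on $(y', y'')$.
\end{enumerate}
If~\eqref{eq:main} is replaced by $\partial_{yy} u \ge \rho \, m \, \partial_t u$, we call $u$ a \emph{subsolution} and $-u$ a \emph{supersolution}.
\end{definition}

If $u$ is a solution and $y' = 0$, then $\partial_{yy} u(t, \cdot)$ is a finite measure for almost all $t$. The one-sided derivative $\partial_y u(t, 0)$ then exists, and we call it the \emph{flux} of $u$.

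\begin{proposition}\label{prop:direct}
Let $0 < \ell < R$ and $0 \le t' < T$.
\begin{enumerate}
\item\label{it:direct} Suppose that $F$ is Lipschitz on $[t', T]$, $f \in H^1(0, \ell)$ and $f(0) = F(t')$. There is a unique solution $u$ in $[t', T] \times [0, \ell]$ such that $u(t, 0) = F(t)$, $u(t, \ell) = f(\ell)$, and $u(t', \cdot) = f$ $m$-almost everywhere. Its flux is square integrable, and $u(t, \cdot) \in H^1(0, \ell)$ for every $t$.
\item\label{it:limit} If $t' = 0$, $F(0) = 0$ and $f = 0$, denote this solution by $u^\ell_F$ and its flux by $K^\ell F$. Then $K^\ell F$ converges in $L^2(0, T)$ as $\ell \to R^-$.
\end{enumerate}
\end{proposition}

Proposition~\ref{prop:direct} is proved in Appendix~\ref{app}.

\begin{definition}
The \emph{Dirichlet-to-Neumann operator} of the string is given by $K F = \lim_{\ell \to R^-} K^\ell F$, for Lipschitz functions $F$ on $[0, T]$ such that $F(0) = 0$.
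\end{definition}

\begin{theorem}\label{thm:main}
Two time-dependent strings with the same Dirichlet-to-Neumann operator have the same length $R$ and the same mass $\mu$.
\end{theorem}

We prove this by recovering from $K$ the interior values of one solution of the time-reversed equation. Let $V^\ell$ be the solution of
\[
 \partial_{yy} V^\ell = -\rho \, m \, \partial_t V^\ell, \qquad V^\ell(t, 0) = T - t, \quad V^\ell(t, \ell) = 0, \quad V^\ell(T, y) = 0 ,
\]
given by Proposition~\ref{prop:direct} for the coefficient $\rho(T - t, y)$. We let $V(t, y) = \lim_{\ell \to R^-} V^\ell(t, y)$ for $y < R$, and $V(t, y) = 0$ for $y \ge R$. We will see that
\begin{equation}\label{eq:dupire}
 R = \sup\{y : V(0, y) > 0\}, \qquad \mu = \frac{\partial_{yy} V}{-\partial_t V} .
\end{equation}

\begin{definition}\label{def:probe}
A \emph{probe after time $t$} consists of an integer $n \ge 0$, times
\[
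 t < s_n < \ldots < s_1 < s_0 \le r_0 < r_1 < \ldots < r_n \le r_* < T ,
\]
and a Lipschitz function $e_0 \colon [0, T] \to [0, 1]$, equal to $0$ on $[0, t]$ and to $1$ on $[s_n, T]$. For $j = 1, \ldots, n$ we let $J_j = (r_{j - 1}, r_j)$, and we denote by $e_j$ the symmetric hat function of height $1$ supported in $[s_j, s_{j - 1}]$. The probe is \emph{regular} if $n = 0$ or the matrix $(\int_{J_i} K e_j)_{i, j = 1}^n$ is invertible. In this case for every $p > 0$ there is a unique function $F = p e_0 + c_1 e_1 + \ldots + c_n e_n$ such that $\int_{J_i} (1 + K F) = 0$ for $i = 1, \ldots, n$, and we define
\[
 S(p) = \int_{r_*}^T (1 + K F(r)) \, dr .
\]
\end{definition}

Note that $S(p)$ is obtained from $K$ by solving a finite system of linear equations.

\begin{theorem}\label{thm:formula}
For all $t \in [0, T)$ and $p > 0$ we have
\begin{equation}\label{eq:formula}
 V(t, p) = \sup S(p) ,
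\end{equation}
where the supremum is taken over all regular probes after time $t$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:formula} are proved in Section~\ref{sec:proof}.

\subsection{Variants}

One can allow $m$ to have an atom at $0$ by adding $-\rho(t, 0) m(\{0\}) F'(t)$ to $K F(t)$. For the functions $F$ used in Definition~\ref{def:probe} this term vanishes after time $r_0$, so~\eqref{eq:formula} is not affected. Once $\mu$ is known for $y > 0$, the atom can be read off from $K$.

Two familiar forms of the heat equation are reduced to~\eqref{eq:main} in Section~\ref{sec:ex}.

\begin{corollary}\label{cor:cond}
Let $R < \infty$, and let $a$ be a positive measurable function on $(0, T) \times (0, R)$, with $a$ and $1 / a$ bounded. For $f \in L^\infty(0, T)$ let $\vartheta$ be the weak solution of
\[
 \partial_t \vartheta = \partial_y (a \, \partial_y \vartheta), \qquad \vartheta(0, y) = 0, \quad a \, \partial_y \vartheta(t, 0) = f(t), \quad a \, \partial_y \vartheta(t, R) = 0 .
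\]
Then the map $f \mapsto \vartheta(\cdot, 0)$ determines $R$ and $a$.
\end{corollary}

\begin{corollary}\label{cor:pot}
Let $q \in L^\infty((0, T) \times (0, 1))$ be real-valued. Consider the solutions of $\partial_t u = \partial_{xx} u - q u$ with $u(0, x) = 0$ and with Lipschitz boundary values vanishing at $t = 0$. Then the map
\[
 (u(\cdot, 0), u(\cdot, 1)) \mapsto (\partial_x u(\cdot, 0), \partial_x u(\cdot, 1))
\]
determines $q$.
\end{corollary}

\subsection{Idea of the proof}

The number $V(t, p)$ is the total flux generated after time $t$ by the initial state $(y - p)_+$. On the other hand, $1 + K F$ is the flux of the solution $y - p + u_F$. We therefore need a boundary input which removes the part of the state lying in $(0, p)$ and leaves the rest intact, and we must be able to recognise such an input from the boundary.

Suppose that the input creates $n$ sign changes, and that afterwards the flux changes sign $n$ times. Then all nodal lines created by the input have returned to the boundary, and they form nested arcs. Seen from the outside, the outermost arc is an absorbing obstacle. If all this takes a short time, the obstacle is a thin spike, and it cuts the state off at its height. The main difficulty is to show that the spike can have any prescribed height. If it stayed low, a certain $N \times N$ determinant would be at least $e^{-C N^2}$, while this determinant is at most $e^{-c N^3}$.

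Several ingredients are classical. Counting sign changes goes back to Sturm; we use it in the topological form of Matano~\cite{m82}, see also~\cite{a88}. Our determinants are of the Karlin--McGregor type~\cite{km59}, and the heuristic picture is that of non-intersecting excursions. Sign patterns of boundary data were used for planar networks and conductivities in~\cite{cim98,im98}. Cutting off a state by a boundary input is the principle of the boundary control method~\cite{b07}, where it is based on the finite speed of waves. The upper bound for the determinant uses the contraction of volumes, as in~\cite{cf85}. The second identity in~\eqref{eq:dupire} is a version of Dupire's formula~\cite{d94}.

\subsection{Notation and preliminaries}

The sides $t = t'$ and $t = t''$ of a rectangle $Q = [t', t''] \times [y', y'']$ are called \emph{initial} and \emph{final}, and the other two are \emph{lateral}. We often use the \emph{crossing property}: two paths in $Q$ whose four endpoints alternate on $\partial Q$ intersect. In particular, a path joining the initial and final sides meets every path joining the two lateral sides.

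\begin{lemma}[maximum principle]\label{lem:max}
If $u$ is a subsolution in $Q$, then every point of the set $\{u > 0\}$ can be joined by a path in this set to a lateral side of $Q$, or to a point $(t', y)$ with $y \in (y', y'')$ in the support of $m$. In particular, if $u \le 0$ on the lateral sides and $m$-almost everywhere on the initial side, then $u \le 0$ in $Q$.
\end{lemma}

For $\ell < R$ let $H = L^2((0, \ell), m)$. We equip $H^1_0(0, \ell)$ with the inner product $\langle v_1, v_2 \rangle_E = \int_0^\ell v_1' v_2' \, dy$, and we denote by $E$ the orthogonal complement of the functions that vanish $m$-almost everywhere. The embedding of $E$ into $H$ is injective and compact, with dense range. Hence $\langle \cdot, \cdot \rangle_E$ is the form of a positive self-adjoint operator $A$ in $H$ with discrete spectrum. The equality $A v = f$ means that $v'' = -f m$, and it implies that
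\begin{equation}\label{eq:flux}
 v'(0) = \langle A v, 1 - y / \ell \rangle_H .
\end{equation}
Functions in the space $W = H^1((t', T); H) \cap L^2((t', T); D(A))$ are continuous with values in $E$, and hence continuous on $[t', T] \times [0, \ell]$. For $z, \zeta \in W$ we have the standard product rule
\begin{equation}\label{eq:product}
 \frac{d}{dt} \langle z, \zeta \rangle_E = \langle \partial_t z, A \zeta \rangle_H + \langle A z, \partial_t \zeta \rangle_H .
\end{equation}

\begin{lemma}\label{lem:energy}
For $z_0 \in E$ and $G \in L^2((t', T); H)$ there is a unique $z \in W$ such that $\rho \, \partial_t z + A z = G$ and $z(t') = z_0$. Furthermore,
\[
 \sup_t \|z(t)\|_E + \|\partial_t z\|_{L^2(H)} + \|A z\|_{L^2(H)} \le C \bigl(\|z_0\|_E + \|G\|_{L^2(H)}\bigr) ,
\]
where $C$ depends only on the bounds for $\rho$ and $1 / \rho$ on $(0, T) \times (0, \ell)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}. As shown there, every solution in Proposition~\ref{prop:direct} is the sum of an element of $W$ and a function affine in $y$.

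\section{Auxiliary estimates}

In this section $\ell_0 \in (0, R)$ is fixed, and $\rho_-$ and $\rho_+$ are positive lower and upper bounds for $\rho$ on $(0, T) \times (0, \ell_0)$. Constants may depend on the string and on $\ell_0$.

\subsection{Barriers}

\begin{lemma}\label{lem:leak}
There is a constant $C_0$ with the following property. Let $0 < \eta \le 1$, $\eps > 0$, and let $u \ge 0$ be a supersolution in $[s, s + \eta] \times [0, \ell_0]$.
\begin{enumerate}
\item\label{it:leak:a} If $u(\cdot, 0) = 0$ and $u \ge \eps$ on a path joining the initial and final sides, then $u(s + \eta, y) \ge \eps e^{-C_0 / \eta} y$ for all sufficiently small $y$.
\item\label{it:leak:b} If $u(\cdot, 0) \ge \eps$, then $u(s + \eta, y) \ge \eps e^{-C_0 / \eta} (\ell_0 - y)$ for $y \in [0, \ell_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega'' = \lambda \rho_+ \omega \, m$, $\omega(0) = 0$ and $\omega'(0) = 1$. Then $\omega$ is convex and $\omega(y) \ge y$. The $j$-th term of the Picard series for $\omega(\ell_0)$ is at most $\ell_0 (\lambda \rho_+ \ell_0 m((0, \ell_0)))^j / (j!)^2$, so that $\omega(\ell_0) \le \ell_0 e^{C \sqrt{\lambda}}$. The function
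\[
 k(t, y) = e^{-\lambda \eta} \biggl( e^{\lambda (t - s)} \frac{\omega(y)}{\omega(\ell_0)} - \frac{y}{\ell_0} \biggr)
\]
is a subsolution such that $k \le 1$, $k(s, \cdot) \le 0$ and $k(\cdot, 0) = 0$. With $\lambda = (C + 1)^2 / \eta^2$ we obtain
\[
 k(s + \eta, y) \ge \frac{y}{\ell_0} \bigl(e^{-C \sqrt{\lambda}} - e^{-\lambda \eta}\bigr) \ge e^{-C_0 / \eta} y .
\]

In~\ref{it:leak:a}, the given path lies at a distance $d > 0$ from the side $y = 0$, and $\eps k \le u$ on it. Suppose that $\eps k > u$ at $(s + \eta, y)$ for some $y < d$. By the maximum principle, this point is joined to the side $y = \ell_0$ within $\{\eps k > u\}$. Adding the segment from $(s + \eta, 0)$ to $(s + \eta, y)$, we get a path between the lateral sides which misses the given path. This contradicts the crossing property.

Part~\ref{it:leak:b} follows by comparing $u$ with $\eps$ times the analogous barrier, built with $y$ replaced by $\ell_0 - y$.
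\end{proof}

\begin{lemma}\label{lem:input}
Suppose that $m((0, \ell_0)) > 0$. There is $C_1$ such that if $e$ is the hat function of height $1$ on $[s, s + \eta]$, $\eta \le 1$ and $\ell \ge \ell_0$, then
\[
 u^\ell_e(s + \eta, y) \ge e^{-C_1 / \eta} \min\{y, \ell_0 - y\} \qquad \text{for } y \in [0, \ell_0] .
\]
\end{lemma}

\begin{proof}
We have $u^\ell_e \ge 0$, and $e \ge \frac12$ on the middle half of the interval. By Lemma~\ref{lem:leak}\ref{it:leak:b}, $u^\ell_e(s + \frac34 \eta, y) \ge \frac12 e^{-2 C_0 / \eta} (\ell_0 - y)$. Let $\lambda_1$ be the least eigenvalue of $A$ on $(0, \ell_0)$, and $v_1 \ge 0$ the corresponding eigenfunction. It is concave and Lipschitz, and so it is comparable with $\min\{y, \ell_0 - y\}$. It remains to compare $u^\ell_e$ on $[s + \frac34 \eta, s + \eta] \times [0, \ell_0]$ with a multiple of the subsolution $e^{-\lambda_1 (t - s) / \rho_-} v_1(y)$.
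\end{proof}

The next barrier shows that in a short time little passes through a given level $p \in (0, \ell_0)$. For $h > 0$ let $\beta_h$ be the minimiser of
\[
 \int_0^{\ell_0} (\beta')^2 \, dy + \frac{\rho_-}{h} \int_{(0, \ell_0)} \beta^2 \, dm
\]
among $\beta \in H^1(0, \ell_0)$ with $\beta(p) = 1$. We set $\beta_h(y) = \beta_h(\ell_0)$ for $y > \ell_0$. Given $t_0$ and $t_1 = t_0 + h$, we let
\begin{equation}\label{eq:b}
 b(t, y) = e^{(t - t_0) / h} \beta_h(y) \qquad \text{for } t \in [t_0, t_1] .
\end{equation}

\begin{lemma}\label{lem:local}
We have $0 \le \beta_h \le 1$, and the following statements hold.
\begin{enumerate}
\item\label{it:local:a} Let $t_0 \le s < t_1$, $\ell \ge \ell_0$, and let $Q$ be either $[s, t_1] \times [0, p]$ or $[s, t_1] \times [p, \ell]$. Then $b$ is a supersolution in $Q$. If $v$ is a solution in $Q$ such that $v \le B$ for $y = p$, where $B \ge 0$, while $v \le 0$ on the other lateral side and $m$-almost everywhere on the initial side, then $v \le B b$ in $Q$.
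\item\label{it:local:b} Suppose that $m(\{p\}) = 0$, and that $m((p, \ell_0)) > 0$ or $m((p, R)) = 0$. Then $\int \beta_h \, d\pi \to 0$ as $h \to 0^+$, for every finite measure $\pi$ absolutely continuous with respect to $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Truncation shows that $0 \le \beta_h \le 1$. In $(0, p)$ and $(p, \ell_0)$ we have $\beta_h'' = (\rho_- / h) \beta_h m$, and $\beta_h'(\ell_0^-) = 0$. This and the maximum principle give~\ref{it:local:a}.

Comparing $\beta_h$ with narrow hat functions at $p$, we find that $\int_{(0, \ell_0)} \beta_h^2 \, dm \to 0$. Furthermore, $\beta_h$ is non-increasing on $[p, \ell_0]$, so that $\beta_h(\ell_0) \to 0$ if $m((p, \ell_0)) > 0$. Part~\ref{it:local:b} follows.
\end{proof}

\subsection{The time-reversed solution}

Write $w^\ell = -\partial_t V^\ell$. From now on limits as $\ell \to R^-$ are taken along a fixed increasing sequence.

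\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item\label{it:dual:a} If $u$ is a solution as in Proposition~\ref{prop:direct}\ref{it:direct}, and $u(r, 0) = 0$ for $r \ge t$, then
\begin{equation}\label{eq:green}
 \int_t^T \partial_y u(r, 0) \, dr = -\int_0^\ell \partial_y u(t, y) \, \partial_y V^\ell(t, y) \, dy .
\end{equation}
\item\label{it:dual:b} If $\ell < \ell'$, then $0 < w^\ell \le w^{\ell'}$ $\mu$-almost everywhere in $(0, T) \times (0, \ell)$.
\item\label{it:dual:c} The functions $V^\ell$ increase with $\ell$. In $[0, T) \times [0, R)$ their limit $V$ is positive, lower semicontinuous, and convex in $y$. If $w = \lim w^\ell$, then $V(t, y) = \int_t^T w(r, y) \, dr$ for $m$-almost all $y$ and all $t$. For almost all $t$, the measure
\[
 \pi_t(dy) = \rho(t, y) w(t, y) m(dy)
\]
is finite, and it is equal to $\partial_{yy} V(t, \cdot)$ in $(0, R)$.
\end{enumerate}
\end{lemma}

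\begin{proof}
For $r \ge t$ write $u = c y + z$ and $V^\ell = (T - r)(1 - y / \ell) + \zeta$, where $z, \zeta \in W$. We allow for a source term: $\rho \, \partial_t z + A z = \rho G$. Since $A \zeta = -\rho w^\ell$ and $\partial_t \zeta = 1 - y / \ell - w^\ell$, formulae~\eqref{eq:product} and~\eqref{eq:flux} give
\[
 \frac{d}{dr} \langle z, \zeta \rangle_E = \partial_y z(r, 0) - \langle \rho G, w^\ell \rangle_H .
\]
We integrate this over $(t, T)$ and use $\zeta(T) = 0$. The result is~\eqref{eq:green}, with the additional term $\int_{\{r > t\}} G w^\ell \, d\mu$ on the right-hand side. This proves~\ref{it:dual:a}.

Take $t = 0$, $c = 0$, $z(0) = 0$ and $G = \ind_Z$, where $Z \subseteq (0, T) \times (0, \ell)$ and $\mu(Z) > 0$. Then $\int_Z w^\ell \, d\mu$ is the total flux of $u$. By the maximum principle, $u$ is non-negative and it increases with $\ell$. It is not identically zero, so it exceeds some $\eps > 0$ on a segment parallel to the $t$ axis. By Lemma~\ref{lem:leak}\ref{it:leak:a}, applied with $\ell_0 = \ell$, the total flux is positive. This proves~\ref{it:dual:b}.

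By the maximum principle and Lemma~\ref{lem:leak}\ref{it:leak:b} for the reversed equation, $V^\ell$ increases with $\ell$, $0 \le V^\ell \le T$, and $V^\ell > 0$ for $t < T$, $y < \ell$. By~\ref{it:dual:b}, $V^\ell$ is convex in $y$, and hence also non-increasing in $y$. Monotone convergence gives all assertions of~\ref{it:dual:c} except for finiteness of $\pi_t$. For the latter, note that $\int_0^T \pi_t((0, \ell_0)) \, dt \le \rho_+ T m((0, \ell_0))$, while $\pi_t([\ell_0, R)) \le -\partial_y V(t, \ell_0^-) \le T / \ell_0$.
\end{proof}

We will need two cases of~\eqref{eq:green}. If $p < \ell$, $u(\cdot, \ell) = \ell - p$, and $u(t, y) = (y - p)_+$ for $m$-almost all $y$, then
\begin{equation}\label{eq:call}
 \int_t^T \partial_y u(r, 0) \, dr = V^\ell(t, p) .
\end{equation}
Indeed, $u(t, y) - (y - p)_+$ is orthogonal to $E$ and to affine functions, so it does not contribute to the right-hand side of~\eqref{eq:green}. Next, there is a set $\mathcal{T} \subseteq (0, T)$ of full measure such that for $t \in \mathcal{T}$ the measure $\pi_t$ is finite, and $\partial_{yy} V^\ell(t, \cdot) \le \pi_t$ for all $\ell$ in our sequence. If $t \in \mathcal{T}$, $u(\cdot, \ell) = 0$ and $u(t, \cdot) \ge 0$, then integration by parts gives
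\begin{equation}\label{eq:pi}
 \int_t^T \partial_y u(r, 0) \, dr \le \int_{(0, \ell)} u(t, y) \, \pi_t(dy) .
\end{equation}

\section{Elimination}\label{sec:elim}

Fix $\ell < R$ and times $s_N < \ldots < s_0 \le r_0 < \ldots < r_N$, and let $e_j$ and $J_j$ be as in Definition~\ref{def:probe}. We write
\[
 u_j = u^\ell_{e_j} , \qquad M_j = \biggl(\int_{J_i} K^\ell e_k \biggr)_{i, k = 1}^j , \qquad \det M_0 = 1 .
\]
When necessary, we indicate the dependence on $\ell$ by a superscript.

Suppose that $\det M_j \ne 0$. Let $v$ be a solution in $Q = [t', t''] \times [0, \ell]$, where $t' \le s_j$ and $t'' \ge r_j$, and assume that $v(t, 0) = 0$ for $t \ge s_j$. We denote by $P_j v$ the unique function $v + c_1 u_1 + \ldots + c_j u_j$ whose flux has integral zero over each of $J_1, \ldots, J_j$. In particular, $P_0 v = v$. Column operations give
\begin{equation}\label{eq:pivot}
 \det M_{j + 1} = \det M_j \int_{J_{j + 1}} \partial_y P_j u_{j + 1}(r, 0) \, dr .
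\end{equation}

\begin{lemma}\label{lem:count}
The function $P_j v$ has a zero on every path in $Q$ which joins the final side to the segment $[s_j, t''] \times \{0\}$.
\end{lemma}

\begin{proof}
Suppose that $u = P_j v$ is, say, positive on such a path $\Gamma_{j + 1}$. Since $M_j$ is invertible, we can add to $u$ a small linear combination of $u_1, \ldots, u_j$ so that $u$ remains positive on $\Gamma_{j + 1}$, while the integral of its flux over $J_i$ has sign $(-1)^{j + 1 - i}$ for $i = 1, \ldots, j$. The path $\Gamma_{j + 1}$ ends at a point $(\sigma_{j + 1}, 0)$ with $s_j < \sigma_{j + 1} < s_0$, because $u$ vanishes on the rest of the segment.

In each $J_i$ choose a time $\tau_i$ at which the flux has sign $(-1)^{j + 1 - i}$. Then $u(\tau_i, y)$ has this sign for small $y > 0$. By the maximum principle, there is a path $\Gamma_i$ from $(\tau_i, 0)$ to the initial side or to a lateral side, on which $u$ has sign $(-1)^{j + 1 - i}$, except at the starting point. The paths $\Gamma_i$ and $\Gamma_{i + 1}$ are disjoint.

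The endpoints of $\Gamma_{j + 1}$ divide $\partial Q$ into two arcs. The point $(\tau_j, 0)$ lies on the arc which contains the corner $(t'', 0)$, and by the crossing property $\Gamma_j$ ends on the same arc. Hence it ends at a point $(\sigma_j, 0)$ with $\sigma_{j + 1} < \sigma_j < s_0$. Next, $\tau_{j - 1}$ lies between $\sigma_j$ and $\tau_j$, so that $\Gamma_{j - 1}$ ends at a point $(\sigma_{j - 1}, 0)$ with $\sigma_j < \sigma_{j - 1} < s_0$, and so on.

We obtain $j + 1$ times $\sigma_{j + 1} < \ldots < \sigma_1$ in $(s_j, s_0)$ at which the signs of $u(\cdot, 0)$ alternate. This is impossible, because on that interval $u(\cdot, 0)$ is a linear combination of $e_1, \ldots, e_j$.
\end{proof}

\begin{lemma}\label{lem:pos}
If $v \ge 0$ for $t \ge s_j$, then $0 \le P_j v \le v$ for $t \ge r_j$.
\end{lemma}

\begin{proof}
We may assume that $t' = s_j$, and it suffices to consider points of the final side. If $P_j v < 0$ at such a point, then it is joined to the initial side or to a lateral side by a path on which $P_j v < 0$. For $t = s_j$ and for $y = \ell$ we have $P_j v = v \ge 0$. Thus the path ends at $y = 0$, contrary to Lemma~\ref{lem:count}. If $P_j v > v$ at a point of the final side, then the same argument yields a path to $y = 0$ on which $P_j v > v \ge 0$, again contrary to Lemma~\ref{lem:count}.
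\end{proof}

We now specialise to equally spaced times. Given a window $[t_0, t_1] \subseteq (0, T)$ of length $h \le 1$ and $N \ge 1$, we set
\begin{equation}\label{eq:times}
 \delta = h / 4, \qquad \eta = \delta / N, \qquad s_j = t_0 + 2 \delta - j \eta, \qquad r_j = t_0 + 3 \delta + j \eta .
\end{equation}
Thus, $s_N = t_0 + \delta$, $r_0 - s_0 = \delta$ and $r_N = t_1$.

\begin{lemma}\label{lem:det}
For fixed $\ell$, $t_0$ and $t_1$ there is $c > 0$ such that $|\det M_N| \le e^{-c N^3}$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
For $t \ge s_0$ we have $u_j(t, \cdot) \in E$ and $\rho \, \partial_t u_j + A u_j = 0$. Let $\Delta(t)$ be the Gram determinant of $u_1(t, \cdot), \ldots, u_N(t, \cdot)$ in $E$. Lemma~\ref{lem:energy}, applied to $u_j - e_j(t) (1 - y / \ell)$, gives $\|u_j(s_0, \cdot)\|_E \le C \|e_j'\|_{L^2} \le C \sqrt{N}$, and so $\Delta(s_0) \le (C N)^N$. By Lemma~\ref{lem:energy} and~\eqref{eq:flux}, the integral of the flux over $J_i$ is a linear functional of the state at time $r_0$, with norm at most $C$ on $E$. By Hadamard's inequality,
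\[
 |\det M_N| \le C^N \Delta(r_0)^{1/2} .
\]

We may assume that $\Delta(r_0) > 0$. Then $\Delta > 0$ on $[s_0, r_0]$, because linear dependence persists in time. Let $\lambda_1 \le \lambda_2 \le \ldots$ be the eigenvalues of $A$, let $\rho_+$ be an upper bound for $\rho$, and let $v_1, \ldots, v_N$ be an $E$-orthonormal basis of the span of the functions $u_j(t, \cdot)$. By~\eqref{eq:product} and Ky Fan's inequality, for almost all $t$,
\[
 \frac{d}{dt} \log \Delta(t) = -2 \sum_{i = 1}^N \int \frac{(A v_i)^2}{\rho} \, dm \le -\frac{2}{\rho_+} \sum_{i = 1}^N \lambda_i .
\]

Write $m_\ell = m((0, \ell))$. For every $k$ there are $2 k$ points which divide $(0, \ell)$ into open intervals of length at most $\ell / k$ and mass at most $m_\ell / k$. If $v \in E$ vanishes at these points, then $\|v\|_H^2 \le \ell m_\ell k^{-2} \|v\|_E^2$. Hence $\lambda_{2 k + 1} \ge k^2 / (\ell m_\ell)$. It follows that $\Delta(r_0) \le (C N)^N e^{-c N^3}$ for large $N$, and the lemma is proved.
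\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Cutting off at a given height}

In this part we fix $0 < p < \ell_0 < R$ with $m((0, \ell_0)) > 0$, a number $\eps > 0$, and a window $[t_0, t_1] \subseteq (0, T)$ of length $h \le 1$. We use the times~\eqref{eq:times} and the barrier~\eqref{eq:b}. Let $e_0$ be equal to $0$ before $t_0$, to $1$ after $t_0 + \delta$, and affine in between. For $\ell \ge \ell_0$ define
\[
 g = 1 + y - u^\ell_{e_0} , \qquad B = 1 + p , \qquad \Sigma = [t_0, t_1] \times \{p\} .
\]
Then $g$ is a solution, $y \le g \le 1 + y$, and $g(t, 0) = 0$ for $t \ge s_N$. In particular, $0 < g \le B$ on $\Sigma$.

Let $\psi'' = -m$ in $(0, \ell_0)$, with $\psi(0) = \psi(\ell_0) = 0$. The function $1 - e_0(t) + \rho_+ \delta^{-1} \psi(y) + y / \ell_0$ is a supersolution, and by the maximum principle it dominates $1 - u^\ell_{e_0}$ for $y \le \ell_0$. Since $\psi$ is Lipschitz, we obtain
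\begin{equation}\label{eq:lip}
 g(t, y) \le C y \qquad \text{for } t \ge s_N , \; y \le \ell_0 ,
\end{equation}
where $C$ depends neither on $N$ nor on $\ell$.

\begin{proposition}\label{prop:cut}
There are $N \ge 1$ and $\kappa > 0$ with the following property. For every $\ell \in [\ell_0, R)$ there is $n \le N$ such that $\det M^\ell_j \ge \kappa$ for $j \le n$, and there is a convex combination $P$ of $P^\ell_0, \ldots, P^\ell_n$ such that
\begin{equation}\label{eq:cut}
 P g \ge 0 \quad \text{on } \Sigma , \qquad P g(t_1, y) \le \eps + 2 B b(t_1, y) \quad \text{for } y \in [0, p] .
\end{equation}
\end{proposition}

\begin{proof}
For the moment $N$ is arbitrary. Write $g_j = P^\ell_j g$ whenever $M^\ell_j$ is invertible. We say that $j$ is \emph{unfinished} if $M^\ell_j$ and $M^{\ell_0}_j$ are invertible, $g_j > 0$ on $\Sigma$, and
\begin{equation}\label{eq:unfinished}
 g_j(t_1, y_j) > \eps + 2 B b(t_1, y_j) \qquad \text{for some } y_j \in [0, p] .
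\end{equation}

\emph{Step 1.} We claim that if $j < N$ is unfinished, then
\begin{equation}\label{eq:lower}
 \frac{\det M^{\ell'}_{j + 1}}{\det M^{\ell'}_j} \ge e^{-C_2 N} \qquad \text{for } \ell' \in \{\ell_0, \ell\} ,
\end{equation}
where $C_2 \ge 0$ does not depend on $j$, $N$ or $\ell$.

We first show that $0 \le g_j \le g$ in $[t_0, t_1] \times [p, \ell]$. The lower bound follows from the maximum principle. Suppose that $g_j > g$ at some point of this rectangle. Then that point is joined to the segment $[s_j, t_1] \times \{0\}$ by a path on which $g_j > g \ge 0$. The path meets $\Sigma$, and $g_j > 0$ on $\Sigma$. Following $\Sigma$ up to the time $t_1$, we obtain a contradiction with Lemma~\ref{lem:count}.

Fix $\ell' \in \{\ell_0, \ell\}$. In the rest of this step we work in $[s_j, t_1] \times [0, \ell']$, and $P_j$ stands for $P^{\ell'}_j$. If $g_j = g + \sum c_i u^\ell_i$, let $v = g_j - \sum c_i u^{\ell'}_i$. Then $g_j = P_j v$. The solution $v$ vanishes for $y = 0$, it is equal to $g$ for $t = s_j$, and $0 \le v = g_j \le g$ for $y = \ell'$.

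Let $\chi$ be equal to $1$ on $[0, p]$, to $0$ on $[\ell_0, R)$, and affine in between. Let $\gamma$ be the solution with zero lateral values and with initial value $\chi \, g(s_j, \cdot)$. By the maximum principle, $0 \le \gamma \le v \le g$, and by Lemma~\ref{lem:local}\ref{it:local:a}, $g - \gamma \le B b$ for $y \le p$. Put $U = P_j \gamma$. Lemma~\ref{lem:pos} shows that for $t \ge r_j$ and $y \le p$,
\[
 g_j = U + P_j (v - \gamma) \le U + (v - \gamma) \le U + B b .
\]
By~\eqref{eq:unfinished}, the function $U - \eps - B b$ is positive at $(t_1, y_j)$. It is a subsolution in $[r_j, t_1] \times [0, p]$, and it is negative on both lateral sides, because $U(t, 0) = 0$ and $0 \le U \le \gamma \le g$ for $t \ge r_j$. Hence there is a path in this rectangle, joining the initial and final sides, on which $U > \eps$. Lemma~\ref{lem:leak}\ref{it:leak:a}, applied on time intervals of length $\eta / 2$, gives
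\[
 \partial_y U(r, 0) \ge \eps e^{-2 C_0 / \eta} \qquad \text{for almost all $r$ in the second half of $J_{j + 1}$.}
\]

By~\eqref{eq:lip} and Lemma~\ref{lem:input}, we have $u^{\ell'}_{j + 1} \ge c e^{-C_1 / \eta} \gamma$ at time $s_j$, $m$-almost everywhere, with $c > 0$ independent of $j$, $N$ and $\ell$. By the maximum principle this remains true at later times. Lemma~\ref{lem:pos} yields
\[
 P_j u^{\ell'}_{j + 1} \ge c e^{-C_1 / \eta} U \ge 0 \qquad \text{for } t \ge r_j .
\]
Therefore, the integral in~\eqref{eq:pivot} is at least $\frac12 c \, \eps \eta \, e^{-(C_1 + 2 C_0) / \eta}$. Since $\eta = \delta / N$, this proves~\eqref{eq:lower}.

\smallskip

\emph{Step 2.} If all of $0, 1, \ldots, N - 1$ are unfinished, then $\det M^{\ell_0}_N \ge e^{-C_2 N^2}$. We choose $N$, independently of $\ell$, so large that this contradicts Lemma~\ref{lem:det} for the length $\ell_0$. Let $n$ be the least index which is not unfinished. Then $n < N$, and by Step~1 we have
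\[
 \det M^\ell_j \ge \kappa := e^{-C_2 N^2} \qquad \text{for } j \le n .
\]
Also $M^{\ell_0}_n$ is invertible. If $g_n > 0$ on $\Sigma$, then~\eqref{eq:unfinished} fails for $j = n$, and $P = P^\ell_n$ satisfies~\eqref{eq:cut}.

\smallskip

\emph{Step 3.} It remains to consider the case when $g_n \le 0$ somewhere on $\Sigma$. Then $n \ge 1$ and $g_{n - 1} > 0$ on $\Sigma$. We omit the superscript $\ell$. We have $g_n = P_{n - 1} (g - c u_n)$, where $c$ is the ratio of the integrals over $J_n$ of the fluxes of $g_{n - 1}$ and $P_{n - 1} u_n$. By Lemma~\ref{lem:pos} and Step~1, $c \ge 0$. For $\theta \ge 0$ let
\[
 G_\theta = (1 - \theta) g_{n - 1} + \theta g_n = P_{n - 1}(g - \theta c u_n) .
\]
Let $\theta_0 \in (0, 1]$ be the least $\theta$ such that $G_\theta$ has a zero on $\Sigma$. Then $G_{\theta_0} \ge 0$ on $\Sigma$. If $\theta > \theta_0$, then $G_\theta$ is negative at some point $Y \in \Sigma$, necessarily at a time later than $s_N$. We claim that
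\begin{equation}\label{eq:spike}
 G_\theta(t_1, y) \le B b(t_1, y) \qquad \text{for } y \in [0, p] , \; \theta > \theta_0 .
\end{equation}
Letting $\theta \to \theta_0^+$, we then obtain~\eqref{eq:cut} for $P = (1 - \theta_0) P_{n - 1} + \theta_0 P_n$.

In $Q = [s_N, t_1] \times [0, \ell]$ the function $G_\theta$ is equal to $g$ on the initial side and for $y = \ell$, and $G_\theta(t, 0) \le 0$ for $t \le s_{n - 1}$. Thus, by Lemma~\ref{lem:count},
\begin{equation}\label{eq:nopath}
 \text{no path in $Q$ on which $G_\theta > 0$ joins the final side to the side $y = 0$.}
\end{equation}
Suppose that~\eqref{eq:spike} fails at some $y$. By the maximum principle in $Q' = [s_N, t_1] \times [0, p]$, there is a path $\Gamma$ in $Q'$ on which $G_\theta > B b \ge 0$, and which leads from $(t_1, y)$ to one of three sides of $Q'$.

The side $y = 0$ is excluded by~\eqref{eq:nopath}. If $\Gamma$ ends on the side $y = p$, then $G_\theta > B \ge g$ at its endpoint. By the maximum principle in $Q$, we can continue $\Gamma$ within $\{G_\theta > g\}$ to the side $y = 0$, and this again contradicts~\eqref{eq:nopath}.

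Hence $\Gamma$ joins the final and initial sides of $Q'$. However, by the maximum principle in $Q$, the point $Y$ is joined to the side $y = 0$ by a path on which $G_\theta < 0$. A part of that path joins the lateral sides of $Q'$ within $Q'$, and so it meets $\Gamma$. This contradiction proves~\eqref{eq:spike}.
\end{proof}

\subsection{Reconstruction}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Denote the right-hand side of~\eqref{eq:formula} by $\tilde V(t, p)$. For a given probe, let $S^\ell(p)$ be defined in the same way as $S(p)$, but with $K^\ell$ in place of $K$. If the probe is regular, then $M^\ell_n$ is invertible for $\ell$ close to $R$, and $S^\ell(p) \to S(p)$ as $\ell \to R^-$. In the notation of Section~\ref{sec:elim},
\[
 S^\ell(p) = \int_{r_*}^T \partial_y P_n \ph(r, 0) \, dr , \qquad \text{where} \quad \ph = y - p + p u^\ell_{e_0} .
\]

\emph{Step 1: the upper bound.} Consider a regular probe after time $t$. Let $\Phi$ be the solution in $[t, T] \times [0, \ell]$ with initial value $(y - p)_+$ and with lateral values $0$ and $(\ell - p)_+$. By the maximum principle, $\Phi \ge 0$ and $\Phi \ge \ph$. Lemma~\ref{lem:pos} gives $P_n \ph \le P_n \Phi \le \Phi$ after time $r_n$. If $p < \ell$, then~\eqref{eq:call} shows that
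\[
 S^\ell(p) \le \int_t^T \partial_y \Phi(r, 0) \, dr = V^\ell(t, p) .
\]
If $p \ge \ell$, then $\Phi = 0$ and $S^\ell(p) \le 0$. In the limit we obtain $\tilde V \le V$.

\smallskip

\emph{Step 2: reductions.} Taking $n = 0$ and $r_* \to T^-$, we see that $\tilde V \ge 0$. This settles the case $p \ge R$. If $m = 0$, then $K F = -F / R$, $S(p) = (T - r_*)(1 - p / R)$ and $V(t, p) = (T - t)(1 - p / R)$ for $p < R$, so that~\eqref{eq:formula} holds.

Each $S(p)$ is affine in $p$. Thus both sides of~\eqref{eq:formula} are finite and convex, and hence continuous, in $p \in (0, R)$. We may therefore assume that $m \ne 0$, $p < R$ and $m(\{p\}) = 0$. Choose $\ell_0 \in (p, R)$ such that $m((0, \ell_0)) > 0$, and such that $m((p, \ell_0)) > 0$ unless $m((p, R)) = 0$.

\smallskip

\emph{Step 3: the lower bound.} Let $t_1 \in \mathcal{T}$, $t_1 > t$, and let $h \le 1$ be so small that $t_0 = t_1 - h > t$. Fix $\eps > 0$, and apply Proposition~\ref{prop:cut} with some $\ell \ge \ell_0$. For $j \le n$, the function $e_0$, the times~\eqref{eq:times} with indices up to $j$, and $r_* = t_1$ form a probe after time $t$. Denote the corresponding numbers by $S^\ell_j(p)$.

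Let $\Phi$ be as in Step~1, but started at time $t_0$, and let $\Psi = \Phi - \ph$. The solution $\Psi$ has initial value $(p - y)_+$ and lateral values $p (1 - e_0)$ and $0$. By the maximum principle,
\[
 0 \le \Phi \le y \le g , \qquad 0 \le \Psi \le p (1 - u^\ell_{e_0}) \le p g .
\]
Lemma~\ref{lem:local}\ref{it:local:a} and the first part of~\eqref{eq:cut} give, for times in $[t_0, t_1]$,
\[
 \Phi \le p b \quad \text{for } y \le p , \qquad \Psi \le p b \quad \text{and} \quad g - P g \le B b \quad \text{for } y \ge p .
\]
Consider
\[
 D = \Phi - P \ph = (\Phi - P \Phi) + P \Psi .
\]
At time $t_1$ we have $0 \le P v \le v$ for each of the functions $v = \Phi$, $\Psi$, $g - \Phi$ and $p g - \Psi$, by Lemma~\ref{lem:pos}. Therefore, at that time $D \ge 0$, and by~\eqref{eq:cut},
\begin{align*}
 D & \le (g - P g) + \Psi \le (B + p) b && \text{for } y \ge p , \\
 D & \le \Phi + p P g \le p b + p (\eps + 2 B b) && \text{for } y \le p .
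\end{align*}
Thus, $0 \le D(t_1, \cdot) \le C_p (\eps + \beta_h)$, where $C_p$ depends only on $p$.

After time $t_1$, the function $D$ vanishes on both lateral sides, so~\eqref{eq:pi} applies to it. The flux of $\Phi$ is at most $1$, because $\Phi \le y$. Using~\eqref{eq:call}, we conclude that
\begin{align*}
 \max_{j \le n} S^\ell_j(p) & \ge \int_{t_1}^T \partial_y P \ph(r, 0) \, dr = \int_{t_1}^T \partial_y \Phi(r, 0) \, dr - \int_{t_1}^T \partial_y D(r, 0) \, dr \\
 & \ge V^\ell(t_0, p) - h - C_p \int (\eps + \beta_h) \, d\pi_{t_1} .
\end{align*}

Since $N$ does not depend on $\ell$, the maximum is attained at the same index $j$ along a subsequence of $\ell \to R^-$. The bound $\det M^\ell_j \ge \kappa$ shows that the corresponding probe is regular. Hence
\[
 \tilde V(t, p) \ge V(t_1 - h, p) - h - C_p \int (\eps + \beta_h) \, d\pi_{t_1} .
\]
Let $\eps \to 0^+$ and $h \to 0^+$. By Lemma~\ref{lem:local}\ref{it:local:b} and lower semicontinuity of $V$, we get $\tilde V(t, p) \ge V(t_1, p)$. Letting $t_1 \to t^+$ within $\mathcal{T}$, we find that $\tilde V(t, p) \ge V(t, p)$.
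\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formula}, $K$ determines $V$. By Lemma~\ref{lem:dual}\ref{it:dual:c}, $V(0, y) > 0$ if and only if $y < R$, so $R$ is determined. The Borel function
\[
 \tilde w(t, y) = \limsup_{k \to \infty} k \bigl(V(t, y) - V(t + 1 / k, y)\bigr)
\]
depends only on $V$. By Lemma~\ref{lem:dual}, $\mu$-almost everywhere we have $\tilde w = w$ and $0 < w < \infty$, and $\partial_{yy} V = w \mu$ as measures on $(0, T) \times (0, R)$. Thus, $\mu$ is concentrated on the set $\{0 < \tilde w < \infty\}$, and there it is equal to $\tilde w^{-1} \partial_{yy} V$. This is the meaning of~\eqref{eq:dupire}, and the proof is complete.
\end{proof}

\section{Examples}\label{sec:ex}

We first note that if $R < \infty$, $m$ is finite, and $\rho$ and $1 / \rho$ are bounded, then Proposition~\ref{prop:direct}\ref{it:direct} also holds for $\ell = R$. In this case $K = K^R$. Indeed, by the maximum principle, $|u^R_F - u^\ell_F| \le (y / \ell) \sup_t |u^R_F(t, \ell)|$, and the supremum tends to zero as $\ell \to R^-$.

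\subsection{Krein strings}

If $\rho = 1$, then $K$ is the causal convolution operator $-\psi(\partial_t)$, where $\psi$ is the complete Bernstein function of the string $m$. Theorem~\ref{thm:main} shows that $\psi$ determines $R$ and $m$. We thus obtain a real-variable proof of the uniqueness part of Krein's theorem.

Conversely, suppose that the operator $K$ of a time-dependent string commutes with delays. For $s \in (0, T)$, the strings with coefficients $\rho(t, y)$ and $\rho(t + s, y)$ then have the same Dirichlet-to-Neumann operator on $(0, T - s)$, and hence the same mass. It follows that $\mu$ is the product of the Lebesgue measure and a measure on $(0, R)$. In other words, for equations~\eqref{eq:main}, translation invariance of the coefficient, which is assumed in~\cite{k22}, is equivalent to translation invariance of $K$.

\subsection{Heat conduction}

\begin{proof}[Proof of Corollary~\ref{cor:cond}]
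Let $m$ be the Lebesgue measure, $\rho = 1 / a$, $F(t) = \int_0^t f$ and $u = u^R_F$. The function $\vartheta = \partial_y u$ belongs to $C([0, T]; L^2)$ and to $L^2((0, T); H^1)$. It vanishes at $t = 0$, and $a \, \partial_y \vartheta = \partial_t u$. For $v \in H^1(0, R)$ we have
\[
 \frac{d}{dt} \int_0^R \vartheta v \, dy = \frac{d}{dt} \biggl(-F(t) v(0) - \int_0^R u v' \, dy\biggr) = -f(t) v(0) - \int_0^R a \, \partial_y \vartheta \, v' \, dy .
\]
Thus, $\vartheta$ is the weak solution described in the corollary, and $\vartheta(\cdot, 0) = K F$. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Potentials}

\begin{proof}[Proof of Corollary~\ref{cor:pot}]
All solutions in question belong to the parabolic Sobolev spaces $W^{2, 1}_r$ for every $r < \infty$, so that $u$ and $\partial_x u$ are continuous; see Chapter~IV in~\cite{lsu68}. Let $U_1$ and $U_2$ be the solutions with boundary values $(t, t)$ and $(0, t)$, respectively. For $t > 0$ we have $U_1 > 0$. The function $Y = U_2 / U_1$ takes values in $[0, 1]$, and it satisfies
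\begin{equation}\label{eq:Y}
 \partial_t Y = \partial_{xx} Y + 2 \, \frac{\partial_x U_1}{U_1} \, \partial_x Y , \qquad Y(t, 0) = 0 , \quad Y(t, 1) = 1 .
\end{equation}

Let $0 < c < 1$. By the maximum principle, a point where $U_2 > c U_1$ is joined to the side $x = 1$, and a point where $U_2 < c U_1$ is joined to the side $x = 0$, by a path which preserves the inequality and does not enter later times. The crossing property implies that $Y$ is non-decreasing in $x$. By~\eqref{eq:Y}, the non-negative function $\partial_x Y$ solves an equation in divergence form with no flux at either end, and its integral over $(0, 1)$ is $1$. Harnack's inequality~\cite{as67}, applied after an even reflection, shows that $\partial_x Y > 0$ on $(0, T] \times [0, 1]$.

Fix $t_0 \in (0, T)$, and for $t \ge t_0$ use $y = Y(t, x)$ as a new variable. If $u$ is a solution, then $v = u / U_1$ satisfies
\[
 \partial_{yy} v = \rho \, \partial_t v , \qquad \text{where} \quad \rho(t, Y(t, x)) = (\partial_x Y(t, x))^{-2} .
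\]
This is a time-dependent string on the time interval $[t_0, T]$, with $R = 1$. Let $F$ be Lipschitz and equal to zero on $[0, t_0]$, and let $u$ have boundary values $(t F(t), 0)$. Then $v$ has boundary values $(F, 0)$, and
\[
 K F(t) = \partial_y v(t, 0) = \frac{\partial_x u(t, 0) - F(t) \, \partial_x U_1(t, 0)}{\partial_x U_2(t, 0)} .
\]
Hence the data determine $K$, and by Theorem~\ref{thm:main} they determine $\rho$.

Now $Y(t, \cdot)$ is the inverse of the function $y \mapsto \int_0^y \sqrt{\rho(t, y')} \, dy'$. Equation~\eqref{eq:Y} and the condition $U_1(t, 0) = t$ then determine $U_1$, and $q = (\partial_{xx} U_1 - \partial_t U_1) / U_1$ for $t > t_0$. Since $t_0$ is arbitrary, the proof is complete.
\end{proof}

\appendix

\section{The direct problem}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $z \in W$ solve the equation. Taking the inner product with $\partial_t z$ and using~\eqref{eq:product}, we obtain
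\[
 \int \rho \, (\partial_t z)^2 \, dm + \frac12 \frac{d}{dt} \|z\|_E^2 = \langle G, \partial_t z \rangle_H .
\]
This gives the bounds for $z$ and $\partial_t z$, and the equation gives the bound for $A z$. The estimate is uniform over the coefficients $1 - \theta + \theta \rho$, where $\theta \in [0, 1]$. For $\theta = 0$ the equation is solved by eigenfunction expansion. The method of continuity gives a solution for $\theta = 1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $\Omega$ be a connected component of $\{u > 0\}$. It is relatively open in $Q$, and hence path-connected. Suppose that it meets neither the lateral sides nor the points $(t', y)$ listed in the lemma.

Let $\rho_k$ be mollifications of $\rho$ in the variable $t$. They are Lipschitz in $t$, uniformly in $y \le y''$, they satisfy the same bounds as $\rho$, and they converge to $\rho$ $\mu$-almost everywhere. Using Lemma~\ref{lem:energy} with $\ell = y''$, let $z_k$ solve
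\[
 \rho_k \, \partial_t z_k + A z_k = (\rho_k - \rho) \, \partial_t u \, \ind_Q , \qquad z_k(t') = 0 .
\]
Then $z_k \to 0$ uniformly, and $u - z_k$ is a subsolution in $Q$ for the coefficient $\rho_k$.

Fix $c > 0$, and choose $k$ such that $|z_k| < c / 2$. The function $v = (u - z_k - c)_+ \ind_\Omega$ vanishes near the relative boundary of $\Omega$. It also vanishes on the lateral sides, and $m$-almost everywhere on the initial side. Using $v$ as a test function, we get
\[
 \frac12 \frac{d}{dt} \int \rho_k v^2 \, dm + \int (\partial_y v)^2 \, dy \le \frac12 \int (\partial_t \rho_k) v^2 \, dm .
\]
By Gronwall's inequality, $\partial_y v = 0$ almost everywhere, and so $v = 0$. Thus $u \le 3 c / 2$ in $\Omega$. Since $c$ is arbitrary, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:direct}]
Let $u_0(t, y) = F(t) (1 - y / \ell) + f(\ell) y / \ell$. Let $z$ be given by Lemma~\ref{lem:energy}, where $G = -\rho \, \partial_t u_0$ and $z_0$ is the orthogonal projection of $f - u_0(t', \cdot)$ onto $E$. Then $u = u_0 + z$ is the required solution, and its flux is square integrable by~\eqref{eq:flux}. Uniqueness follows from Lemma~\ref{lem:max}.

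For part~\ref{it:limit} it is enough to consider $F \ge 0$. By the maximum principle, $u^\ell_F$ increases with $\ell$ and it is bounded by $\sup F$. Furthermore, for $\ell_0 < \ell$ we have
\[
 0 \le u^\ell_F - u^{\ell_0}_F \le (y / \ell_0) \sup F \qquad \text{for } y \le \ell_0 .
\]
Hence $K^\ell F - K^{\ell_0} F$ is bounded and non-decreasing in $\ell$, and so it converges in $L^2(0, T)$.
\end{proof}

\end{document}
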